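# A short proof of the Bar-Natan–Qing–Rafi theorem on the non-peripheral curve graph

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bar-Natan, Qing and Rafi proved that the non-peripheral curve graph of a stable surface of end-complexity at least 5, with CB-generated mapping class group, is connected, hyperbolic and unbounded. They deduced that the group has at most quadratic divergence. We give a short proof of these results and of their theorem on coarse rank. The proof runs the unicorn argument directly in the curve graph, using arcs between three fixed ends. Stability is not needed. Connectivity and hyperbolicity need no hypothesis on the group, and the hyperbolicity constant is universal.

## 1. Introduction

### Definitions

Let Σ be a connected orientable surface of infinite type without boundary. Let G = Map(Σ), and let E be the space of ends.

Curves are simple, closed, and taken up to isotopy. A curve is *essential* if it bounds no disc or once-punctured disc. It is *peripheral* if, for each compact K ⊂ Σ, some element of G moves it off K. Non-peripheral curves are essential. They are the vertices of the graph $C_{np}(\Sigma)$, in which disjoint curves are adjacent.

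An end is *maximal* if its G-orbit is closed. Such an orbit is finite or a Cantor set. Call a non-maximal end y a *companion* of x if x is the only maximal end in $\overline{Gy}$. In that case G fixes x. The *end-complexity* of [BQR, Definition 2.3] is

$$\zeta(\Sigma)=2\,\#\{\text{closed orbits that are Cantor sets}\}+\#\{\text{ends with finite orbit}\}+\#\{\text{ends that have a companion}\}.$$

A set A ⊂ G is *coarsely bounded* (CB) if for every identity neighbourhood V there are a finite set F and an integer k with $A\subset(FV)^k$. This is one of the equivalent definitions in [R]. The group is *locally CB* if it has a CB identity neighbourhood. It is *CB-generated* if, in addition, a CB set generates it.

Word norms ‖·‖ are taken with respect to a symmetric CB generating set some power of which has interior. The last condition is automatic for analytic sets. Every CB set then has bounded norm, and these norms give the canonical quasi-isometry type of G.

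For a, b, c ∈ G, consider the shortest path from a to b in the Cayley graph that avoids the open ball about c of radius ρ·min{d(c,a), d(c,b)} − T. The *divergence* Div(R; ρ, T) is the supremum of its length over all triples with d(a,b) ≤ R.

### Known results

**Theorem (Bar-Natan–Qing–Rafi [BQR]).** *Suppose that Σ is stable and G is CB-generated. If ζ(Σ) ≥ 5, then $C_{np}(\Sigma)$ is connected, Gromov hyperbolic and of infinite diameter, and G acts on it with unbounded orbits. Moreover, G has at most quadratic divergence and is one-ended. If ζ(Σ) ≥ 4, then G has infinite coarse rank.*

The proof in [BQR] is the only one I know. It uses minimal anchor surfaces and an explicit generating set, both from the Mann–Rafi classification [MR1]. Connectivity is a surgery argument with several cases. Hyperbolicity is imported from the grand arc graph [BV1], through the Kapovich–Rafi electrification theorem and three auxiliary graphs. The divergence bound requires inspecting each type of generator.

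According to [BQR], Qing and Thomas use unicorn paths to treat some cases of lower complexity; I have not seen their work. Bar-Natan and Verberne [BV2] study the case ζ = 3.

### What is new

**Theorem A.** *Let Σ be any surface as above, stable or not.*

1. *If ζ(Σ) ≥ 5, then $C_{np}(\Sigma)$ is connected and δ-hyperbolic, for a universal δ.*
2. *If ζ(Σ) ≥ 5 and G is locally CB, then some element of G acts loxodromically on $C_{np}(\Sigma)$. In particular, the diameter is infinite and all orbits are unbounded.*
3. *If ζ(Σ) ≥ 5 and G is CB-generated, then for each word norm there is C such that Div(R; ρ, T) ≤ CR² for all R ≥ 1, ρ ≤ 1/2 and T ≥ 0. Moreover, G is one-ended.*
4. *If ζ(Σ) ≥ 4 and G is CB-generated, then G contains a quasi-isometrically embedded $\mathbb Z^k$ for every k.*

The range ρ ≤ 1/2 is the usual one for Cayley graphs [DMS]. The remark in §5 shows that (3) fails for every larger ρ.

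Part (1) is reduced to the following statement, which involves no group and no information about ends.

**Theorem B.** *Let S be a connected orientable surface with a set P of three marked points. Let X be any set of essential curves in S∖P that includes every curve bounding a disc in S with at least two marked points. Then the disjointness graph on X is connected and δ-hyperbolic, for a universal δ.*

There are three simplifications.

- The set X may contain arbitrary further curves. So we never have to classify the non-peripheral curves, or treat genus and non-separating curves separately.
- The hypothesis ζ ≥ 5 is used only to choose five ends. No anchor surface is needed.
- The divergence argument uses only the identity $T_{s\alpha}^N s=sT_\alpha^N$ for Dehn twists, in place of a description of the generators.

### Credit and inputs

Unicorn arcs and their slim triangles are due to Hensel, Przytycki and Webb [HPW]. Durham, Fanoni and Vlamis [DFV] applied them to arcs with distinct endpoints among at least three punctures. They then passed to a graph of separating curves by a quasi-isometry and an exhaustion. See also Kopreski [K]. Section 2 adapts these ideas, but needs neither an arc graph nor a quasi-isometry.

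The twisting length function in §4 is the one used in [BQR], following [MR1]. The detours in §5 follow Duchin and Rafi [DR], as do those of [BQR].

No result of [BQR] is used, and no hyperbolicity theorem for any graph of arcs or curves. Besides elementary surface topology, we use Bowditch's criterion, one fact about ends, and standard facts on subsurface projections and pseudo-Anosov maps. Each is stated where it is needed.

## 2. Proof of Theorem B

**Criterion** (Masur–Schleimer; Bowditch [B, Proposition 3.1]). *Let Γ be a connected graph and h ≥ 0. Suppose that for all vertices x, y we are given a connected subgraph L(x,y) containing x and y, such that:*

- *L(x,y) lies in the h-neighbourhood of L(x,z) ∪ L(z,y), for every z;*
- *L(x,y) has diameter at most h in Γ whenever d(x,y) ≤ 1.*

*Then Γ is δ-hyperbolic, with δ depending only on h.*

An *arc* is an embedded path in S that joins two distinct marked points and avoids the third. Arcs and curves are taken in general position. Minimal position is never required.

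The boundary of a thin neighbourhood of an arc c is a vertex of X. When measuring distances, we let c stand for this vertex. We have:

> (∗) Two arcs that lie in a common embedded tree containing P are at distance at most 2.

Indeed, the boundary of a neighbourhood of the tree is a vertex disjoint from both.

**Lemma 1.** *If an arc c crosses a representative of α ∈ X exactly n times, then d(α,c) ≤ 2n+1. In particular, X is connected.*

*Proof.* The case n = 0 is clear. Let n > 0, and let r be the marked point not on c. Walk from r until you meet α ∪ c. If you meet α first, stop just short of it and run alongside α until you reach c.

This gives an embedded path from r that avoids α and meets c only at its endpoint z. One of the two pieces into which z cuts c has at most n/2 crossings with α. Together with the path, this piece forms an arc c′ with fewer than n crossings. By (∗), d(c,c′) ≤ 2, and induction gives the bound.

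Every vertex is therefore at finite distance from any fixed arc. ∎

Let a and b be oriented arcs starting at different marked points p and q. Suppose z is a crossing of their interiors such that the initial segments a[p,z] and b[q,z] meet only at z. The arc a[p,z] ∪ b[q,z] is then a *unicorn*, with *corner* z. Let U(a,b) be the finite set consisting of a, b and all these unicorns.

**Lemma 2.** *Let c ∈ U(a,b).*

1. *There is a sequence in U(a,b) from c to b whose consecutive terms are at distance at most 5.*
2. *If an arc w starts at the third marked point r, then c is within distance 2 of U(a,w) ∪ U(w,b).*

*Proof.* (1) Suppose c ≠ b. If c is a unicorn, let a′ ⊂ a and b′ ⊂ b be its two halves. If c = a, let a′ = a and b′ = {q}.

Prolong b′ along b until it next crosses the interior of a′, or until b ends. Call the added segment e. In the first case, the new crossing is the corner of a unicorn c′ whose b-half is longer than b′. In the second case, put c′ = b.

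In both cases c′ ⊂ c ∪ e, and the interior of e misses c. So c′ crosses the boundary of a thin neighbourhood of c at most twice. Lemma 1 gives d(c,c′) ≤ 5. Repeating this step leads to b.

(2) We may assume that c is a unicorn. The arc w ends at p or q, so it meets c. Let z be its first point on c, say on the a-half. Then c′ = a[p,z] ∪ w[r,z] belongs to U(a,w); it equals w if z = p. Both c and c′ lie in the tree c ∪ w[r,z], so (∗) applies. ∎

*Proof of Theorem B.* Represent the vertices by geodesics in a complete hyperbolic metric on S∖P, so that adjacent vertices are disjoint curves. An *α-arc* is an oriented arc crossing α at most once.

If α and β are equal or adjacent, then each marked point is the start of an arc that is both an α-arc and a β-arc. To see this, take an arc from that point with the fewest crossings with α ∪ β. It visits no component of S∖(α ∪ β) twice, and each of α and β borders at most two components. So it crosses each curve at most once.

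For any vertices α and β, put

$$\Lambda(\alpha,\beta)=\{\alpha,\beta\}\cup\bigcup U(a,b),$$

where the union is over all α-arcs a and β-arcs b with different starting points. Let L(α,β) be the full subgraph on the vertices within distance 2 of Λ(α,β). We check the criterion.

*Connectedness.* By Lemma 1, d(α,a) ≤ 3 and d(b,β) ≤ 3. By Lemma 2(1), every vertex of Λ(α,β) is then joined to β by a sequence in Λ(α,β) with gaps at most 5. Geodesics filling these gaps lie in L(α,β). So L(α,β) is connected.

*Slim triangles.* Let c ∈ U(a,b) with a, b as above, and let γ be a vertex. Choose a γ-arc w starting at the third marked point. By Lemma 2(2), c is within 2 of Λ(α,γ) ∪ Λ(γ,β). Hence L(α,β) is within 2 of L(α,γ) ∪ L(γ,β).

*The case d(α,β) ≤ 1.* Let c ∈ U(a,b). Choose w, starting at the third marked point, to be both an α-arc and a β-arc. Members of U(a,w) cross α at most twice, and members of U(w,b) cross β at most twice. By Lemmas 2(2) and 1, c is within 2 + 5 of {α,β}. So L(α,β) has diameter at most 19.

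The criterion applies with h = 19. ∎

## 3. Distal ends and the proof of Theorem A(1)

Fix a metric $d_E$ on the compact space E. As in topological dynamics, call two ends u, v *distal* if $\inf_{g\in G}d_E(gu,gv)>0$.

**Lemma 3.** *A separating curve α with a distal pair of ends on each side is non-peripheral.*

*Proof.* Choose ε > 0 smaller than the infimum for both pairs. Choose a compact connected K ⊂ Σ such that any two ends of the same component of Σ∖K are less than ε apart.

If gα missed K, then one side of gα would miss K, and so would lie in a single component of Σ∖K. That side contains the image of one of the two pairs, a contradiction. ∎

We need one fact about ends, due to Mann and Rafi: *two ends that lie in each other's orbit closures lie in the same orbit* [MR2]. Thus a minimal nonempty closed invariant subset of E is a single orbit. By compactness and Zorn's lemma, every nonempty closed invariant subset of E contains a maximal end.

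Make a list of ζ(Σ) distinct ends, arranged in *blocks* of size at most two:

- each closed Cantor orbit gives one block, consisting of two of its points;
- each end x with finite orbit gives one block, consisting of x and, if it has any, one companion of x.

**Lemma 4.** *Listed ends in different blocks are distal.*

*Proof.* Suppose that u and v lie in different blocks and are not distal. By compactness, there is a sequence $g_n$ such that $g_nu$ and $g_nv$ have a common limit. So $\overline{Gu}\cap\overline{Gv}$ is nonempty, and it contains a maximal end m.

The maximal ends in the orbit closure of a listed end form exactly one orbit, namely the one from which its block was built. So both blocks were built from Gm. As the blocks differ, Gm is finite and has at least two points. Its points are not fixed, so they have no companions, and hence u, v ∈ Gm. But distinct points of a finite orbit are distal. ∎

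*Proof of Theorem A(1).* Take five listed ends. At most two blocks occur twice among them. We can therefore label them p₁, p₂, p₃, q₁, q₂ so that the $p_i$ lie in three different blocks and the $q_j$ lie in two different blocks. Then the $p_i$ are pairwise distal, and q₁, q₂ are distal.

For each i, choose closed neighbourhoods $U_i^1\supset U_i^2\supset\cdots$ of $p_i$ in Σ that shrink to $p_i$, each bounded by a single curve. Take $U_1^1,U_2^1,U_3^1$ disjoint and containing neither q₁ nor q₂. Collapsing each $U_i^n$ to a point gives a surface $S_n$ with a set P of three marked points, and

$$S_n\setminus P=\Sigma_n:=\Sigma\setminus(U_1^n\cup U_2^n\cup U_3^n).$$

Let $X_n$ be the graph of curves that are essential in $\Sigma_n$ and non-peripheral in Σ. Since $\Sigma_n$ is an essential subsurface, $X_n$ is a subgraph of $C_{np}(\Sigma)$.

Suppose a curve bounds a disc in $S_n$ with at least two marked points. In Σ it has two of the $p_i$ on one side and q₁, q₂ on the other. By Lemma 3 it belongs to $X_n$. Theorem B now shows that $X_n$ is connected and δ-hyperbolic.

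Every finite subgraph of $C_{np}(\Sigma)$ lies in $X_n$ for large n. Indeed, an essential curve is crossed essentially by some other curve, and it is essential in $\Sigma_n$ once $\Sigma_n$ contains both.

It follows that $C_{np}(\Sigma)$ is connected. Also, each geodesic triangle in $C_{np}(\Sigma)$ is a geodesic triangle in some $X_n$. It is δ-slim there, and hence δ-slim in $C_{np}(\Sigma)$. ∎

## 4. Dehn twists and the proofs of Theorem A(2) and A(4)

We recall annular projections [MM2, §2.4]. Let β be an essential curve. A curve crossing β has lifts that run across the compactified annular cover of β. These lifts are vertices of the arc graph of that annulus, where distinct arcs are at distance one plus their intersection number.

Let μ and ν be finite sets of curves, each with a member crossing β. Write $d_\beta(\mu,\nu)$ for the diameter of the set of all such lifts of members of μ ∪ ν. This quantity is G-equivariant and satisfies the triangle inequality. We use two standard estimates.

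- **(T1)** If x and y cross β, then $d_\beta(x,y)\le 2\,i(x,y)+3$.
- **(T2)** Let $\alpha_1,\dots,\alpha_k$ be distinct disjoint essential curves, and put $T^{\mathbf n}=\prod_j T_{\alpha_j}^{n_j}$. If x crosses $\alpha_j$, then $d_{\alpha_j}(x,T^{\mathbf n}x)\ge |n_j|-C_0$, with $C_0$ universal.

Here is why the constants do not depend on the surface. The non-closed lifts of β, or of the $\alpha_i$, cut half-planes off the annular cover. A geodesic entering such a half-plane stays in it, and two geodesics running across the annulus meet there at most once. Outside two such half-planes, a lift of x covers x at most twice, which gives (T1). Outside two such half-planes, $T^{\mathbf n}$ acts on that lift as the $n_j$-th power of the twist about the core, which gives (T2).

**Lemma 5.** *Let $\alpha_1,\dots,\alpha_k$ be distinct disjoint non-peripheral curves. There is a subadditive function ℓ: G → [0,∞), bounded on every CB set, with $\ell(T^{\mathbf n})\ge\max_j|n_j|$. Consequently:*

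1. *the group $\langle T_{\alpha_1}\rangle$ is not CB;*
2. *if G is CB-generated, then $\|T^{\mathbf n}\|\ge\kappa\max_j|n_j|$ for some κ > 0 and all $\mathbf n\in\mathbb Z^k$.*

*Proof.* Let O be the union of the G-orbits of the $\alpha_j$. By the definition of non-peripheral, there is a compact set off which no curve of O can be isotoped. Let μ be a finite set of curves filling a finite-type subsurface that contains this compact set. Every curve of O crosses a member of μ. Since O is invariant, the same holds for gμ, for every g. Put

$$\ell(g)=\sup_{\beta\in O}d_\beta(\mu,g\mu).$$

This is finite by (T1). The triangle inequality and the invariance of O give ℓ(gh) ≤ ℓ(g) + ℓ(h).

The function ℓ is constant on the open subgroup V that fixes each curve of μ. It is therefore bounded on each set $(FV)^m$ with F finite, and hence on each CB set.

By (T2), $m\,\ell(T^{\mathbf n})\ge\ell(T^{m\mathbf n})\ge m\max_j|n_j|-C_0$ for all m ≥ 1. Dividing by m and letting m → ∞ gives the stated inequality, and (1) follows.

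For (2), let M > 0 bound ℓ on the generating set. Then ℓ(g) ≤ M‖g‖ for g ≠ 1, so κ = 1/M works. ∎

*Proof of Theorem A(2).* Let V be a CB identity neighbourhood. Choose an essential finite-type subsurface W, of complexity at least 2, so large that V contains every mapping class supported off W. No non-peripheral curve α can be isotoped off W, since otherwise $\langle T_\alpha\rangle\subset V$, contrary to Lemma 5(1).

So every vertex of $C_{np}(\Sigma)$ has a nonempty subsurface projection $\pi_W$ to the curve graph C(W). We use two facts of Masur and Minsky:

- the projections of two disjoint curves have union of uniformly bounded diameter [MM2, Lemma 2.3];
- a pseudo-Anosov map of W has positive translation length on C(W) [MM1, Proposition 4.6].

By the first, $\pi_W$ is coarsely Lipschitz on $C_{np}(\Sigma)$. Let f ∈ G be supported in W and pseudo-Anosov there. Since $\pi_W(f^n\alpha)=f^n\pi_W(\alpha)$, the second fact shows that $d(\alpha,f^n\alpha)$ grows linearly in |n|. ∎

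*Proof of Theorem A(4).* The ends that are not punctures form a nonempty closed invariant set. This set contains a maximal end, so it contains a listed end p₁. Add three more listed ends, and use Lemma 4 to split the four into distal pairs {p₁,p₂} and {q₁,q₂}.

Let Y be a subsurface bounded by one curve, whose ends include p₁ and p₂ but neither q₁ nor q₂. Since p₁ is not a puncture, Y has a handle or a third end. Cut off that handle, or a small neighbourhood of that end, together with a band joining it to ∂Y. This leaves a subsurface Y′ ⊂ int Y of the same kind, and Y∖Y′ is not an annulus.

Iterating gives infinitely many disjoint, pairwise non-isotopic boundary curves. They are non-peripheral by Lemma 3. By Lemma 5(2), the twists about any k of them generate a quasi-isometrically embedded $\mathbb Z^k$. ∎

## 5. Divergence: proof of Theorem A(3)

We use only Lemma 5 and the fact that $C_{np}(\Sigma)$ is connected and has an edge.

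**Lemma 6.** *There are η, C > 0 such that any g, h ∈ G are joined by a path of length at most C(‖g‖+‖h‖)², along which the norm is at least η·min{‖g‖,‖h‖} − C.*

*Proof.* Fix a vertex α, and a CB identity neighbourhood V whose elements fix α. The generating set lies in $(FV)^k$ for some finite F and some k. Choose a finite connected subgraph $Z\subset C_{np}(\Sigma)$ that has an edge and contains α and every fα with f ∈ F.

A *move* is right multiplication by an element of F ∪ V, or by $T_\beta^{\pm1}$ with β ∈ Z. These elements have norm at most some D. By Lemma 5 there is κ > 0 such that

$$\|T_\beta^mT_\gamma^n\|\ge\kappa\max\{|m|,|n|\}\quad\text{for every edge }\beta\gamma\text{ of }Z.\tag{1}$$

Put R = ‖g‖+‖h‖; we may assume R ≥ 1. There is a sequence $g=g_0,\dots,g_l=h$ with l ≤ 2kR and $g_{j+1}=g_js_j$, where $s_j\in F\cup V$. All its terms have norm at most (1+2kD)R. Put N = ⌈(2+2kD)R/κ⌉.

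*The middle of the path.* Let βγ be an edge of Z. By (1), the elements $g_jT_\beta^mT_\gamma^n$ with max{|m|,|n|} = N have norm at least R. They form a cycle of 8N moves that passes through $g_jT_\beta^{\pm N}$ and $g_jT_\gamma^{\pm N}$.

Since Z is finite and connected, for fixed j any two of the points $g_jT_\beta^{\pm N}$, with β ∈ Z, are joined by O(N) moves through elements of norm at least R. Moreover $s_j\alpha\in Z$, and one move takes us from index j to index j+1:

$$\big(g_jT_{s_j\alpha}^N\big)\,s_j=g_{j+1}T_\alpha^N.$$

So, for any choice of the two signs, $gT_\alpha^{\pm N}$ is joined to $hT_\alpha^{\pm N}$ by O(R²) moves through elements of norm at least R.

*The two ends of the path.* Put η = κ/(κ+D). We claim that on one of the rays $(gT_\alpha^{n})_{n\ge0}$ and $(gT_\alpha^{-n})_{n\ge0}$, the norm stays at least η‖g‖.

Otherwise there are m, n ≥ 0 such that $gT_\alpha^m$ and $gT_\alpha^{-n}$ both have norm less than η‖g‖. Then Dm and Dn both exceed (1−η)‖g‖. By (1),

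$$2\eta\|g\|>\|T_\alpha^{m+n}\|\ge\kappa(m+n)>\frac{2\kappa(1-\eta)}{D}\|g\|=2\eta\|g\|,$$

a contradiction.

Follow the good ray from g for N moves, do the same from h, and join the two endpoints as above. Finally, replace each move by a path of length at most D. ∎

*Proof of Theorem A(3).* It suffices to treat ρ = 1/2 and T = 0. By translation we may take c = 1. Let d(a,b) ≤ R and r = min{‖a‖,‖b‖}. If r ≥ R, a geodesic from a to b already avoids the open ball of radius r/2. So assume r < R, which gives ‖a‖, ‖b‖ ≤ 2R.

Put H = ⌈2R + (R+C)/η⌉, with η and C from Lemma 6. The Cayley graph is unbounded and vertex-transitive, so a is the midpoint of a geodesic of length 2H.

As in [DMS], one half of this geodesic avoids the open ball of radius ‖a‖/2. Indeed, points u and v of that ball on opposite halves would satisfy

$$\|a\|>d(u,v)=d(u,a)+d(a,v)>\|a\|.$$

Follow the good half to its endpoint a′. Then (R+C)/η ≤ ‖a′‖ ≤ H+2R. Obtain b′ from b in the same way. Lemma 6 joins a′ to b′ by a path of length O(R²) on which the norm is at least R. The resulting path from a to b has length O(R²) and avoids the open ball of radius r/2.

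In particular, any two elements of norm at least 2t are joined outside the open ball of radius t. Since G is unbounded, the complement of each ball has exactly one unbounded component. So G is one-ended. ∎

**Remark (the bound ρ ≤ 1/2 is sharp).** Theorem 6.2 of [BQR] is worded for all ρ < 1 and T > 0, and is proved by reduction to one small value of ρ. Some restriction on the parameters is necessary if all generating sets are allowed.

Let V be a CB open subgroup and B a symmetric CB generating set. Then VBV∖V is an open symmetric CB generating set. For its word norm, each v ∈ V∖{1} has norm 2, while all neighbours of v have norm 1. Hence Div(2; ρ, T) = ∞ whenever 2ρ − T > 1.
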